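\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\supp}{supp}
\newcommand{\WFH}{\operatorname{WF}_h}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\Fh}{\mathcal F_h}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm d}
\renewcommand{\i}{\mathrm i}

\title[Angular aliasing by integration by parts]
{Angular aliasing for the Radon transform\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Stefanov's description of the filtered
backprojection from finitely many angles and of its aliasing artifacts.
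One first order identity replaces the calculus of semiclassical Fourier
integral operators.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our aim is to give a short, self-contained proof of the main result of
Stefanov \cite{S-angles} on the planar Radon transform with $m$ equally spaced
directions. That result says that the discrete filtered backprojection returns
the continuous reconstruction plus a series of unitary images of it. As
$m\to\infty$, each image carries a copy of the semiclassical wave front set,
displaced along the lines of integration. Under the Nyquist condition, the
copies are disjoint and miss the disk containing the object. In
\cite{S-angles}, these statements are Theorems~3.2, 4.1 and~4.2. We prove all
three, under the same hypotheses, as Theorems~\ref{thm_exact}, \ref{thm_FIO}
and~\ref{thm_art} below.

There are two steps. For fixed $m$, we write the Fourier inversion formula in
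polar coordinates and integrate in the radius only. This leaves a periodic
function of the angle. The continuous reconstruction is its integral, the
discrete one is its Riemann sum, and the artifacts are its Fourier
coefficients. No computation with distributions is needed.

The asymptotic step is where we depart from \cite{S-angles}, which appeals to
the mapping properties of semiclassical Fourier integral operators (FIOs).
Those properties concern one term of the series at a time, away from zero
frequency. To conclude that the whole error is negligible, one also needs
bounds that can be summed and that hold down to zero frequency, and these are
left implicit there. We regard the frequency $\xi$ as a complex number and
integrate by parts with the Euler field $\xi\,\partial/\partial\xi$, see
\eqref{key}. This field is tangent to the boundary $r=0$ of the polar
coordinates and preserves the form of the integrand. The resulting estimate,
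Lemma~\ref{lemma_K}, gives the displacement of the singularities, the Nyquist
condition and the bound on the tail of the series, with no separate argument
for low frequencies. We use no pseudodifferential or FIO calculus, no
stationary phase expansion and no special functions.

The statements, and the use of Poisson summation in the angle, are due to
\cite{S-angles}, which builds on the semiclassical sampling theory of
\cite{S-sampling}; see also \cite{MS}. Angular undersampling has a much longer
history. Joseph and Schulz \cite{JS} studied the artifacts of a small object,
Natterer \cite[Ch.~V]{Natterer} estimated the quadrature error for essentially
band limited functions by means of Bessel functions, and Bessel series for the
artifacts appear in magnetic resonance \cite{CZ}. Katsevich \cite{Katsevich}
found the leading term of the artifacts of a jump without assuming a band
limit. Lemma~\ref{lemma_K} is a version, uniform in the relevant parameters, of
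the classical non-stationary phase argument \cite[Theorem~7.7.1]{Hormander}.
The facts about cutoffs in the appendix are standard, see
\cite[\S8.1]{Hormander} and \cite[\S8.4]{Zworski}, and we prove them for
completeness.

\section{Preliminaries}

\subsection{The two reconstructions}
Write $\omega=\omega(\varphi)=(\cos\varphi,\sin\varphi)$,
$\xi^\perp=(-\xi_2,\xi_1)$ and
$\hat f(\xi)=\int e^{-\i x\cdot\xi}f(x)\,\d x$. Let $\BB(0,R)$ be the closed
disk of radius $R$ about the origin. The Radon transform and the filter are
\[
\RR f(\omega,p)=\int_{x\cdot\omega=p}f\,\d\ell,\qquad \HH=\frac1{4\pi}|D_p|.
\]
Fix an even weight $\psi\in C^\infty(S^1)$, extended to $\R^2\setminus0$ by
$\psi(\xi)=\psi(\xi/|\xi|)$, and put $\omega_j=\omega(\pi j/m)$. The continuous
and the discrete filtered backprojections are
\begin{equation}\label{rec}
\begin{split}
f_\psi(x)&=\int_0^{2\pi}\psi(\omega)\,\HH\RR f(\omega,x\cdot\omega)\,\d\varphi,\\
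f_{\psi,\delta}(x)&=\frac{2\pi}{m}\sum_{j=1}^m
 \psi(\omega_j)\,\HH\RR f(\omega_j,x\cdot\omega_j).
\end{split}
\end{equation}
For $k\in\Z$, let $\A_k$ be the Fourier multiplier by $e^{-2\i mk\arg\xi}$. It
is unitary on $L^2(\R^2)$, with inverse $\A_{-k}$.

\subsection{The asymptotic regime}
In section~\ref{sec_as}, the angular step is $\pi/m=sh$, where $s>0$ is fixed
and $h\to0$. We abbreviate
\[
\kappa=2\pi/s=2mh,\qquad \Fh u(\xi)=\hat u(\xi/h).
\]
A family $u=u_h$ is \emph{tempered} if $\|u\|_{L^2}=O(h^{-M})$ for some $M$,
and locally tempered if $\phi u$ is tempered for all $\phi\in C_0^\infty$. For
such $u$, a point $(x_0,\xi_0)$ lies outside $\WFH(u)$ if
$\Fh(\phi u)=O(h^\infty)$ uniformly near $\xi_0$, for some
$\phi\in C_0^\infty$ with $\phi(x_0)\ne0$. The notation $\setminus\,0$ removes
the points with $\xi=0$.

A family $f=f_h\in C_0^\infty(\R^2)$ is \emph{semiclassically band limited} if
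it is tempered, is supported in a fixed compact set, and satisfies
\begin{equation}\label{BL}
|\Fh f(\xi)|\le C_Nh^N\langle\xi\rangle^{-N}\quad\text{for all $N$}
\end{equation}
outside a fixed compact set. By \eqref{BL}, using another Sobolev norm in the
definition of temperedness gives the same class.

Finally, an operator
\begin{equation}\label{FIO}
u\longmapsto(2\pi h)^{-2}\int e^{\i S(x,\xi)/h}a(\xi)\,\Fh u(\xi)\,\d\xi,
\qquad a\in C_0^\infty,
\end{equation}
with $S$ real and $\det S_{x\xi}\neq0$, is by definition a semiclassical FIO of
order zero with canonical relation $(S_\xi,\xi)\mapsto(x,S_x)$, elliptic where
$a\ne0$. We need the terminology only to state Theorem~\ref{thm_FIO}.

\section{The discrete backprojection, non-asymptotic view}

In this section $m$ is fixed.

\begin{theorem}\label{thm_exact}
Let $f\in\mathcal S(\R^2)$. Then $f_\psi=\psi(D)f$, and the following hold.

(a) The map $f\mapsto f_{\psi,\delta}$ is a Fourier multiplier:
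\[
\hat f_{\psi,\delta}
=\frac\pi m\sum_{j=1}^m\psi(\omega_j)\,\delta(\xi\cdot\omega_j^\perp)\,|\xi|\,\hat f
=\frac\pi m\sum_{j=1}^m\delta(\xi\cdot\omega_j^\perp)\,|\xi|\,\hat f_\psi .
\]

(b) With $G_k$ the Fourier multiplier by $2\cos(2mk\arg\xi)$,
\begin{equation}\label{series}
f_{\psi,\delta}=\sum_{k\in\Z}\A_kf_\psi=f_\psi+\sum_{k=1}^\infty G_kf_\psi .
\end{equation}
The series converge absolutely and locally uniformly, with all derivatives.
\end{theorem}

\begin{proof}
The function
\begin{equation}\label{F}
F(x,\varphi)=\frac{\psi(\omega)}{4\pi^2}\int_0^\infty
 e^{\i r x\cdot\omega}\hat f(r\omega)\,r\,\d r
\end{equation}
is smooth, and $2\pi$-periodic in $\varphi$. By Fubini's theorem, the Fourier
transform of $\RR f(\omega,\cdot)$ is $r\mapsto\hat f(r\omega)$. Since $\psi$
is even,
\begin{equation}\label{slice}
\begin{split}
\psi(\omega)\,\HH\RR f(\omega,x\cdot\omega)
&=\frac{\psi(\omega)}{8\pi^2}\int_\R e^{\i rx\cdot\omega}\hat f(r\omega)\,|r|\,\d r\\
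&=\tfrac12\big(F(x,\varphi)+F(x,\varphi+\pi)\big).
\end{split}
\end{equation}
Substituting in \eqref{rec}, we get $f_\psi=\int_0^{2\pi}F\,\d\varphi$, which
is $\psi(D)f$ written in polar coordinates. In the same way,
\begin{equation}\label{two}
f_{\psi,\delta}(x)=\frac\pi m\sum_{j=1}^{2m}F\Big(x,\frac{\pi j}m\Big),\qquad
\A_kf_\psi(x)=\int_0^{2\pi}e^{-2\i mk\varphi}F(x,\varphi)\,\d\varphi .
\end{equation}

The distribution $\delta(\xi\cdot\omega_j^\perp)$ is the length measure on the
line $\R\omega_j$, and $\psi=\psi(\omega_j)$ on that line. So the first line of
\eqref{slice}, substituted in \eqref{rec}, is (a).

For (b), expand $F$ in its Fourier series in $\varphi$. The sum
$\frac\pi m\sum_{j=1}^{2m}e^{\i n\pi j/m}$ equals $2\pi$ when $2m$ divides $n$,
and is zero otherwise. Hence the first expression in \eqref{two} is the sum
over $k$ of the second one. The stated convergence holds because $F$ is smooth.
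\end{proof}

\section{The discrete backprojection, asymptotic view}\label{sec_as}

\subsection{The kernel of an aliasing term}
Set
\[
v(\xi)=\kappa\nabla\arg\xi=\frac{2\pi}{s}\,\frac{\xi^\perp}{|\xi|^2},\qquad
C_k(x,\xi)=(x+kv(\xi),\xi),\qquad \xi\ne0 .
\]
Write $\xi=r\omega(\varphi)$, and let $a$ be a smooth, compactly supported
function of $(r,\varphi)\in[0,\infty)\times\R/2\pi\Z$. The example to keep in
mind is $a=\chi\psi$ with $\chi\in C_0^\infty(\R^2)$, where $\chi(0)\neq0$ is
allowed. For $u\in L^2$ we have $a(hD)\A_ku=K_k*u$, where
\[
K_k(z)=(2\pi h)^{-2}\int e_k\,a\,\d\xi,\qquad
e_k=e^{\i z\cdot\xi/h-2\i mk\varphi}.
\]
Identify $\R^2$ with $\mathbb C$, so that $\xi^\perp=\i\xi$,
$v(\xi)=\i\kappa/\bar\xi$ and $z\cdot\xi=(\bar z\xi+z\bar\xi)/2$. The Euler
field
\[
E=\xi\,\frac{\partial}{\partial\xi}=\frac12(r\partial_r-\i\partial_\varphi)
\]
satisfies $E\xi=\xi$, $E\bar\xi=0$ and $E\varphi=-\i/2$. Therefore
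\begin{equation}\label{key}
Ee_k=\frac{\i}{2h}\,q\,e_k,\qquad q:=\bar z\xi+\i k\kappa,\qquad
|q|=|\xi|\,|z-kv(\xi)| .
\end{equation}
This identity gives the only estimate we need.

\begin{lemma}\label{lemma_K}
Let $c>0$, $\lambda>0$ and $\lambda\ge c|k|$. If
$|\xi|\,|z-kv(\xi)|\ge\lambda$ for all $\xi\in\supp a\setminus0$, then for all
$\alpha$ and $N$,
\[
|\partial^\alpha K_k(z)|\le Ch^{-2-|\alpha|}(h/\lambda)^N,
\]
with $C$ independent of $h$, $k$, $z$ and $\lambda$.
\end{lemma}

\begin{proof}
Applying $\partial^\alpha$ replaces $a$ by $h^{-|\alpha|}(\i\xi)^\alpha a$, so
we may take $\alpha=0$. The transpose of $E$ with respect to
$\d\xi=r\,\d r\,\d\varphi$ is $-(E+1)$. The boundary term at $r=0$ has a factor
$r^2$ and vanishes. By \eqref{key},
\[
\int e_k\,a\,\d\xi=(2\i h)^N\int e_k\,\big[(E+1)q^{-1}\big]^Na\,\d\xi .
\]
Put $t=k\kappa/q$. Then $Eq=(1-\i t)q$ and $Et=-(1-\i t)t$. By induction,
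\[
\big[(E+1)q^{-1}\big]^Na=q^{-N}\sum_{j=0}^NP_{N,j}(t)\,E^ja,
\]
where the polynomials $P_{N,j}$ depend on $N$ and $j$ only. On $\supp a$ we
have $|q|\ge\lambda$ and $|t|\le\kappa/c$, and each $E^ja$ is bounded.
\end{proof}

\subsection{The displacement of the singularities}

\begin{theorem}\label{thm_FIO}
Let $f$ be semiclassically band limited. Then
$f_{\psi,\delta}=f_\psi+\sum_{k\ne0}\A_kf_\psi$. Each $\A_k$ is unitary, and
away from $\xi=0$ it is an elliptic semiclassical FIO of order zero with
canonical relation $C_k$. Moreover, for every tempered $u$,
\begin{equation}\label{WF}
\begin{split}
\WFH(\A_ku)\setminus0&=C_k(\WFH(u)\setminus0),\\
\WFH(\psi(D)u)\setminus0&\subset\WFH(u).
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
The expansion is \eqref{series}, applied for each $h$. If $a$ is supported in a
disk not containing the origin, then $a(hD)\A_k$ is exactly \eqref{FIO} with
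$S=x\cdot\xi-k\kappa\arg\xi$, for any branch of $\arg$. Here $S_x=\xi$,
$S_\xi=x-kv(\xi)$ and $S_{x\xi}=\mathrm{Id}$. This proves the second statement.

For \eqref{WF}, it suffices to show that $w=\A_k\psi(D)u$ satisfies
\begin{equation}\label{incl}
\WFH(w)\setminus0\subset C_k(\WFH(u)\setminus0).
\end{equation}
Indeed, $k=0$ gives the second line of \eqref{WF}. The choice $\psi=1$ gives
one inclusion in the first line, and the other follows from
$u=\A_{-k}\A_ku$.

Let $(y_0,\xi_0)\notin\WFH(u)$ with $\xi_0\ne0$, and put $x_0=y_0+kv(\xi_0)$.
By Lemma~\ref{lemma_cut}(b), there are $\eps>0$ and
$\theta,\chi\in C_0^\infty$, with $\theta(y)=1$ for $|y-y_0|\le4\eps$ and
$\chi=1$ near $\xi_0$, such that $\chi\Fh(\theta u)=O(h^\infty)$. Shrink
$\supp\chi$ so that $|\xi|\ge|\xi_0|/2$ and $|kv(\xi)-kv(\xi_0)|\le\eps$ on it.
With $a=\chi\psi$,
\[
w=(1-\chi(hD))w+a(hD)\A_k(\theta u)+K_k*\big((1-\theta)u\big).
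\]
The first term has no wave front set at the frequency $\xi_0$, by
Lemma~\ref{lemma_cut}(a). The second is $O(h^\infty)$ in $L^2$. For the third,
let $|x-x_0|\le\eps$, $y\in\supp(1-\theta)$ and $\xi\in\supp a$. Then
\[
|\xi|\,|x-y-kv(\xi)|\ge\tfrac12|\xi_0|\,\big(|y-y_0|-2\eps\big)
\ge\tfrac14|\xi_0|\,|y-y_0|\ge\eps|\xi_0| .
\]
Since $k$ is fixed, Lemma~\ref{lemma_K} applies with
$\lambda=|\xi_0||y-y_0|/4$ and gives
$|K_k(x-y)|\le C_Nh^{N-2}|y-y_0|^{-N}$. By the Cauchy--Schwarz inequality, the
third term is $O(h^\infty)$ for $|x-x_0|\le\eps$. Thus
$(x_0,\xi_0)\notin\WFH(w)$, which is \eqref{incl}.
\end{proof}

\begin{remark}
We read canonical relations from the input to the output. In \cite{S-angles}
they are written in the opposite direction, so the operator called $\A_k$ there
is our $\A_{-k}$. Sums and unions over $k$ are unaffected.
\end{remark}

\subsection{The location of the artifacts}

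\begin{theorem}\label{thm_art}
Let $f$ be semiclassically band limited, with
$\WFH(f)\subset\BB(0,R)\times\BB(0,B)$, and put $W=\WFH(f_\psi)\setminus0$.

(a) We have $\WFH(f_{\psi,\delta})\setminus0\subset\bigcup_{k\in\Z}C_k(W)$.

(b) If $B<\pi/(sR)$, then $f_{\psi,\delta}-f_\psi=O(h^\infty)$ on $\BB(0,R)$
with all derivatives, and hence in every Sobolev norm there.

(c) If $B<\pi/(sR)$, then
$\WFH(f_{\psi,\delta}-f_\psi)\setminus0=\bigcup_{k\ne0}C_k(W)$.
\end{theorem}

\begin{proof}
All three parts follow from one claim. If $\rho>0$ and the integer $n\ge0$
satisfy $(\rho+R)B<(n+1)\kappa$, then
\begin{equation}\label{trunc}
f_{\psi,\delta}=\sum_{|k|\le n}\A_kf_\psi+O(h^\infty)
\quad\text{on $\BB(0,\rho)$, with all derivatives.}
\end{equation}

To prove it, choose $R'>R$ and $B'>B$ with
\[
c:=\kappa-\frac{(\rho+R')B'}{n+1}>0 .
\]
Take smooth $\theta$ and $\chi$, supported in $\BB(0,R')$ and $\BB(0,B')$, and
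equal to one near $\BB(0,R)$ and $\BB(0,B)$, respectively. By
Lemma~\ref{lemma_loc}, replacing $f$ with the Schwartz function
$\chi(hD)(\theta f)$ changes \eqref{F} by $O(h^\infty)$, uniformly and with all
$x$-derivatives. By \eqref{two}, the same is true of each term in
\eqref{trunc}, so we may make this replacement. By \eqref{series}, the error in
\eqref{trunc} is then
\[
\sum_{|k|>n}K_k*(\theta f),\qquad\text{with } a=\chi\psi .
\]
For $|x|\le\rho$, $y\in\supp\theta$, $\xi\in\supp a\setminus0$ and $|k|>n$,
\[
|\xi|\,|x-y-kv(\xi)|\ge|k|\kappa-(\rho+R')B'\ge c|k| .
\]
Lemma~\ref{lemma_K} with $\lambda=c|k|$ bounds the derivative $\partial^\alpha$
of the $k$-th term by $Ch^{N-2-|\alpha|}|k|^{-N}\|\theta f\|_{L^1}$. Since
$N\ge2$ is arbitrary and $f$ is tempered, summing over $k$ proves
\eqref{trunc}.

The condition $B<\pi/(sR)$ reads $2RB<\kappa$, so (b) is \eqref{trunc} with
$\rho=R$ and $n=0$.

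Near any given point, \eqref{trunc} holds for all large $n$. In particular,
$f_{\psi,\delta}$ is locally tempered, and its wave front set there is that of
a finite sum. By \eqref{WF}, the $k$-th term of this sum has wave front set
$C_k(W)$ off $\xi=0$. This gives (a) and, after removing the term $k=0$, the
inclusion $\subset$ in (c).

Finally, let $2RB<\kappa$. By the second line of \eqref{WF},
$W\subset\BB(0,R)\times\BB(0,B)$. Since $|v(\xi)|\ge\kappa/B>2R$ on $W$, the
sets $C_k(W)$ are pairwise disjoint. A point of $C_k(W)$, $k\neq0$, thus lies
in the wave front set of exactly one term of
$\sum_{0<|l|\le n}\A_lf_\psi$, for $n\geq|k|$. It therefore lies in the wave
front set of the sum, and (c) follows.
\end{proof}

\begin{remark}
With $n=0$, \eqref{trunc} shows that the artifacts are negligible on every disk
$\BB(0,\rho)$ with $\rho<2\pi/(sB)-R$, whether or not the Nyquist condition
holds. The last paragraph of the proof also shows that (a) is an equality when
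$B<\pi/(sR)$.
\end{remark}

\appendix
\section{Cutoffs and semiclassical wave front sets}

\begin{lemma}\label{lemma_cut}
Let $\phi\in C_0^\infty(\R^2)$.

(a) If $u$ is tempered and $\Fh u=O(h^\infty)$ uniformly on an open set $V$,
then $\Fh(\phi u)=O(h^\infty)$ locally uniformly on $V$.

(b) If $u$ is locally tempered, $\Xi$ is compact and $\supp\phi\times\Xi$ does
not meet $\WFH(u)$, then $\Fh(\phi u)=O(h^\infty)$ uniformly on $\Xi$. In
particular, $\WFH(u_1+u_2)\subset\WFH(u_1)\cup\WFH(u_2)$.
\end{lemma}

\begin{proof}
For (a), write
\[
\Fh(\phi u)(\xi)=(2\pi h)^{-2}\int\hat\phi\big((\xi-\eta)/h\big)\,\Fh u(\eta)\,\d\eta .
\]
The integral over $V$ is $O(h^\infty)$ by hypothesis. So is the integral over
the complement, for $\xi$ in a compact subset of $V$, by the rapid decay of
$\hat\phi$ and the Cauchy--Schwarz inequality.

For (b), fix $\xi\in\Xi$. There are finitely many $\phi_l\in C_0^\infty$, with
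no common zero on $\supp\phi$, such that $\Fh(\phi_lu)=O(h^\infty)$ near $\xi$.
Write $\phi=\sum\tilde\phi_l\phi_l$ with
$\tilde\phi_l=\phi\bar\phi_l/\sum_j|\phi_j|^2$. By (a),
$\Fh(\phi u)=O(h^\infty)$ near $\xi$. Now use the compactness of $\Xi$.
\end{proof}

\begin{lemma}\label{lemma_loc}
Let $f$ be as in Theorem~\ref{thm_art}, and let $\theta,\chi\in C_0^\infty$
equal one near $\BB(0,R)$ and $\BB(0,B)$, respectively. Then
$g=f-\chi(hD)(\theta f)$ satisfies
$|\hat g(\xi)|\le C_Nh^N\langle\xi\rangle^{-N}$ for all $\xi$ and $N$.
\end{lemma}

\begin{proof}
Let $\phi\in C_0^\infty$ equal one on the supports of all $f_h$. Then
\[
\Fh g=(1-\chi)\Fh(\phi f)+\chi\,\Fh\big((1-\theta)\phi f\big).
\]
Both terms are $O(h^\infty)$ on compact sets, by Lemma~\ref{lemma_cut}(b). For
large $|\xi|$ we have $\Fh g=\Fh f$, and \eqref{BL} applies. Hence
$|\Fh g(\xi)|\le C_Nh^{2N}\langle\xi\rangle^{-N}$ everywhere. It remains to use
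$\hat g(\xi)=\Fh g(h\xi)$ and $\langle h\xi\rangle\ge h\langle\xi\rangle$ for
$h\le1$.
\end{proof}

\end{document}
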